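\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\vol}{\mathop{\mathrm{Vol}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\title{Two sharp inequalities for random ideal polyhedra in hyperbolic $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document} \maketitle
\begin{abstract}
We solve two extremal problems for ideal polyhedra with independent random vertices.
For every number of vertices, the visual measures are the only laws with continuous density
that minimize the asymptotic expected number of nearly flat tetrahedra standing on the faces.
For an ideal tetrahedron with one vertex fixed at $\infty$,
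the largest possible expected volume is $\pi \log 2 - \pi/2$,
and it is attained only by the orthogonal projection of the uniform measure on a round sphere.
\end{abstract}
\begin{flushleft}\begin{small}
{\bf Keywords:}
ideal tetrahedron, random polyhedron, Lobachevsky function, visual measure.\\
{\bf 2020 Mathematics Subject Classifications:}
primary: 52A22; secondary: 51M10, 52A40, 60D05.
\end{small}\end{flushleft}

\section{Introduction}
Take $n \geq 4$ independent points with a common law on the sphere at infinity of $\mathbb{H}^3$.
Their convex hull is a random ideal polyhedron.
For the uniform law, its expected volume was found by Kabluchko and Schange,
and Marshall and Martin \cite{mm} obtained the case $n=4$ from the distribution of the cross ratio.
The behaviour of the volume for large $n$ and for other densities is studied in \cite{ri}.
It is asked in \cite[Section 7]{ri} whether, for each fixed $n$,
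the uniform law maximizes the expected volume, up to conformal transformations.

We do not settle that question.
We give complete solutions of two neighbouring problems.
In the first one the volume is replaced by the number of nearly flat tetrahedra,
and the uniform law is the unique extremal law for every $n$, up to conformal transformations.
In the second one we keep the volume, take $n=4$ and prescribe one vertex.
Here the uniform law is not extremal, and we determine the laws that are.
This also gives, for $n=4$ and $n=5$, an upper bound in the original question
which holds for every law without atoms and is less than $1.16$ times the value for the uniform law.

Both proofs use averages that do not depend on the law.
The first combines formulas of Blaschke--Petkantschin type (see \cite{sw})
with the distribution of the mass cut off by a random circle.
We deduce that distribution from Euler's formula,
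as in the work of Clarkson and Shor \cite{cs} and Wagner and Welzl \cite{ww}.
The second combines the angle sum of a triangle with positive definiteness,
in the manner of the linear programming bound of \cite{dgs}.

\section{Extremal inequalities for random ideal polyhedra}

Let $\sigma$ be the area measure on the unit sphere $S^2 = \partial \mathbb{H}^3 \subset \mathbb{R}^3$.
A {\em visual measure} is an image of the uniform law $\sigma/4\pi$ under a M\"obius transformation.
Equivalently, it is a probability measure $\ell^{-2} \sigma$,
where $\ell$ is an affine function that is positive on $S^2$.
For a probability measure $\mu$ on $S^2$, we denote by $P_n$
the hyperbolic convex hull of $n$ independent points with law $\mu$.

If one vertex of an ideal tetrahedron is placed at $\infty$ in the upper half-space model,
then the other three form a Euclidean triangle in $\mathbb{C}$.
Its angles $\alpha, \beta, \gamma$ are the dihedral angles of the tetrahedron,
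and the volume is given as follows (see \cite{mi}):
\begin{equation} \label{eq_vol}
\vol = \Lambda(\alpha) + \Lambda(\beta) + \Lambda(\gamma), \qquad
\Lambda(\theta) := - \int_0^\theta \log (2 \sin t) \, \dd t .
\end{equation}
This includes flat tetrahedra, with angles $0, 0, \pi$ and volume $0$.
The following result is recalled only for comparison.

\begin{thm}[Kabluchko--Schange; see {\cite[Section 5.2]{mm}}] \label{thm_ks}
If\/ $\mu$ is a visual measure, then
\[
\E \vol (P_n) = \pi \Bigl( \frac{n}{2} - \sum_{j=1}^{n-1} \frac{1}{j} \Bigr) .
\]
In particular\/ $\E \vol (P_4) = \pi/6$ and\/ $\E \vol (P_5) = 5\pi/12$.
\end{thm}

We define the {\em distortion} of an ideal tetrahedron by
\[
Q := \cot \alpha + \cot \beta + \cot \gamma .
\]
It is smallest for the regular tetrahedron, and it tends to infinity exactly when the volume tends to zero.
For $T>0$, let $S_n(T)$ be the number of sets of four vertices of $P_n$
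that contain the vertices of a face and span a tetrahedron with $Q > T$.
Thus $\E S_4(T)$ is the probability that a random ideal tetrahedron has distortion greater than $T$.

Our main results are the following two theorems.

\begin{thm} \label{thm_flat}
Let\/ $n \geq 4$, and let\/ $\mu$ be a probability measure on\/ $S^2$ with a continuous density.
Then the limit\/ $s_n(\mu) := \lim_{T \to \infty} T \, \E S_n(T)$ exists, and
\[
s_4(\mu) \geq \frac{4\pi}{5}, \qquad
s_n(\mu) \geq \frac{4\pi (n-2)(n-3)}{n+1} \quad (n \geq 5) .
\]
For each\/ $n$, equality holds if and only if\/ $\mu$ is a visual measure.
\end{thm}

For the second theorem, let $\mu_0$ be the probability measure on the unit disc of $\mathbb{C}$ with density
\[
\frac{1}{2\pi \sqrt{1 - |z|^2}} .
\]
It is the orthogonal projection of $\sigma/4\pi$.
By Archimedes' theorem, its projection to any line through the origin is uniform on $[-1,1]$.

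\begin{thm} \label{thm_vol}
Let\/ $\mu$ be a probability measure on\/ $\mathbb{C}$ without atoms,
and let\/ $X_0, X_1, X_2$ be independent points with law\/ $\mu$.
Then the ideal tetrahedron with vertices\/ $\infty, X_0, X_1, X_2$ satisfies
\[
\E \vol (\infty, X_0, X_1, X_2) \leq \pi \log 2 - \frac{\pi}{2} = 0.6067 \ldots .
\]
Equality holds if and only if\/ $\mu$ is the image of\/ $\mu_0$ under a similarity.
\end{thm}

For a visual measure, the left-hand side is $\pi/6 = 0.5235\ldots$,
by Theorem~\ref{thm_ks} and rotational symmetry.

\begin{cor} \label{cor_vol}
For every probability measure on\/ $S^2$ without atoms, we have
\[
\E \vol (P_4) \leq \kappa \, \frac{\pi}{6} \quad \text{and} \quad
\E \vol (P_5) \leq \kappa \, \frac{5\pi}{12},
\]
where\/ $\kappa := 6 \log 2 - 3 = 1.158 \ldots$.
\end{cor}

\section{A relationship between points and circles on the sphere}

In this section we derive the classical formulas that we need, with their constants.
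Distances $|a-b|$ and inner products are those of $\mathbb{R}^3$.

An {\em oriented circle} is a pair $C = (u,h) \in S^2 \times (-1,1)$.
It determines the circle $\{ x \in S^2 : \langle x,u \rangle = h \}$, of radius $r := \sqrt{1-h^2}$,
and the cap $\{ x \in S^2 : \langle x,u \rangle > h \}$.
We write $\varphi$ for the angular coordinate around the axis $u$, and we put
\[
\dd \lambda (C) := \dd \sigma(u) \, \dd h .
\]

Fix $a \in S^2$. The stereographic projection
\[
x \longmapsto w := a + \frac{2 (x-a)}{|x-a|^2}
\]
maps $S^2 \setminus \{a\}$ onto the plane $a^\perp$.
It satisfies $1 + |w|^2 = 4 |x-a|^{-2}$ and $\dd \sigma (x) = 4 (1+|w|^2)^{-2} \, \dd^2 w$.
The oriented circles through $a$ are given by $u = h a + r e$, where $e$ is a unit vector of $a^\perp$.
Since
\[
\langle x,u \rangle - h = \tfrac12 |x-a|^2 \bigl( r \langle w,e \rangle - h \bigr),
\]
the cap is mapped to the half-plane $\langle w,e \rangle > t$, where $t := h/r$.
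Let $s$ be the Cartesian coordinate along the line $\langle w,e \rangle = t$,
and let $\psi \in (0,2\pi)$ be the angle from $a$ to $x$ along $C$.
From $|x-a| = 2r \sin (\psi/2)$ we obtain, with a suitable orientation of the line,
\begin{equation} \label{eq_coord}
s = \frac{1}{r} \cot \frac{\psi}{2}, \qquad
\dd t = \frac{\dd h}{r^3}, \qquad
\frac{4}{(1+|w|^2)^2} = 4 r^4 \sin^4 \frac{\psi}{2} .
\end{equation}
For fixed $h$, we also have
\begin{equation} \label{eq_haar}
\dd \sigma (u) \, \dd \varphi_a = \dd \sigma (a) \, \dd e ,
\end{equation}
where $\dd e$ is arc length.
Indeed, both sides are the Haar measure of $SO(3)$ with total mass $8\pi^2$.

\subsection*{From two points to a circle}

For fixed $(a,e)$, a second point $b$ determines $h$ and $\psi$.
By \eqref{eq_coord} and $\dd^2 w = \dd t \, \dd s$,
we have $\dd \sigma (b) = 2 \sin^2 (\psi/2) \, \dd h \, \dd \psi$.
Hence \eqref{eq_haar} gives
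\begin{equation} \label{eq_two}
\dd \sigma (a) \, \dd \sigma (b) \, \dd e
= \bigl( 1 - \cos (\varphi_a - \varphi_b) \bigr) \, \dd \varphi_a \, \dd \varphi_b \, \dd \lambda (C) .
\end{equation}

\subsection*{From three points to a circle}

Two points of the plane lie on two oriented lines, and
\[
\dd^2 w_b \, \dd^2 w_c = \tfrac12 |s_b - s_c| \, \dd s_b \, \dd s_c \, \dd t \, \dd e .
\]
Let
\[
\Delta := 2 \left| \sin \frac{\varphi_a - \varphi_b}{2} \, \sin \frac{\varphi_b - \varphi_c}{2} \,
\sin \frac{\varphi_c - \varphi_a}{2} \right|
\]
be the area of the triangle with vertices $e^{i\varphi_a}, e^{i\varphi_b}, e^{i\varphi_c}$.
Substituting \eqref{eq_coord} and \eqref{eq_haar}, we obtain
\begin{equation} \label{eq_three}
\dd \sigma (a) \, \dd \sigma (b) \, \dd \sigma (c)
= r^2 \Delta \, \dd \varphi_a \, \dd \varphi_b \, \dd \varphi_c \, \dd \lambda (C) .
\end{equation}
Here the two orientations of the circle through $a,b,c$ carry half of the mass each.

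\subsection*{From a fourth point to the distortion}

Let $a,b,c$ lie on $C = (u,h)$, and let $d \in S^2$ satisfy $\langle d,u \rangle = h + \eta$ with $\eta \neq 0$.
The Euclidean tetrahedron $abcd$ has volume $V = r^2 \Delta |\eta| / 3$.
Put $\Pi := |a-b| \, |a-c| \, |a-d|$.
The sides of the triangle $w_b w_c w_d$ are $2/\Pi$ times
\[
|a-b| \, |c-d|, \qquad |a-c| \, |b-d|, \qquad |a-d| \, |b-c| .
\]
Let $\Sigma \leq 48$ be the sum of the squares of these three products.
The Euclidean tetrahedron $a w_b w_c w_d$ has volume $8V/\Pi^2$ and height $1$,
so the triangle has area $24 V/\Pi^2$.
In any triangle, the sum of the cotangents of the angles is
the sum of the squared sides divided by four times the area. Thus
\begin{equation} \label{eq_q}
Q(a,b,c,d) = \frac{\Sigma}{24 V} = \frac{\Sigma}{8 r^2 \Delta |\eta|} .
\end{equation}

\section{Proofs of the main theorems}

We begin with Theorem~\ref{thm_flat}. Let $\mu = \rho \, \sigma$, where $\rho$ is continuous.
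For an oriented circle $C$, let $f = f(C)$ be the $\mu$-measure of its cap,
and define $p = p(C) \geq 0$ and $A = A(C)$ as follows:
\begin{align*}
p^2 &:= \iint_{C^2} \bigl( 1 - \cos (\varphi_a - \varphi_b) \bigr) \, \rho(a) \rho(b) \,
	\dd \varphi_a \, \dd \varphi_b , \\
A &:= \iiint_{C^3} \Delta \, \rho(a) \rho(b) \rho(c) \,
	\dd \varphi_a \, \dd \varphi_b \, \dd \varphi_c .
\end{align*}
These are continuous functions of $C$.
We first prove two identities whose right-hand sides do not depend on $\rho$.

\begin{prop} \label{prop_id}
For every continuous function\/ $F$ on\/ $[0,1]$, we have
\begin{align}
\int F(f) \, p^2 \, \dd \lambda &= 2\pi \int_0^1 F(y) \, \dd y , \label{eq_id2} \\
\int F(f) \, r^2 A \, \dd \lambda &= 6 \int_0^1 F(y) \, y (1-y) \, \dd y . \label{eq_id3}
\end{align}
\end{prop}
\begin{proof}
By \eqref{eq_two}, the left-hand side of \eqref{eq_id2} is
$\iiint F(f) \, \dd \mu(b) \, \dd e \, \dd \mu(a)$.
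Fix $a$ and $e$, and let $b$ have law $\mu$.
The real random variable $\langle w_b, e \rangle$ has a continuous distribution function $G$,
and $f = 1 - G(\langle w_b, e \rangle)$.
So $f$ is uniform on $[0,1]$, and \eqref{eq_id2} follows.

By \eqref{eq_three}, the left-hand side of \eqref{eq_id3} is $\E F(f)$,
where $f$ is the mass of one side, chosen by a fair coin, of the circle through three independent points.
For $m \geq 4$, the polyhedron $P_m$ is almost surely simplicial with $m$ vertices, so it has $2m-4$ faces.
Three vertices span a face exactly when all the others are on one side of their circle. Hence
\[
2 \binom{m}{3} \, \E f^{m-3} = 2m-4 .
\]
This says that
\[
\E f^j = \frac{6}{(j+2)(j+3)} = 6 \int_0^1 y^{j+1} (1-y) \, \dd y
\]
for $j \geq 1$, and the same is trivially true for $j=0$.
Since polynomials are dense, we obtain \eqref{eq_id3}.
\end{proof}

Among laws on a circle, the uniform one maximizes the expected area of an inscribed triangle
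(see \cite{bf} for results of this kind).
We need a Lorentz invariant form of this fact with its equality case.
We include a proof, modelled on Hurwitz's proof of the isoperimetric inequality.

\begin{prop} \label{prop_tri}
For every oriented circle\/ $C$, we have
\[
A \leq \frac{3}{2\pi} \, p^3 .
\]
If\/ $\rho$ does not vanish identically on\/ $C$, then\/ $p>0$.
If in addition equality holds, then\/ $\rho$ is positive on\/ $C$,
and\/ $\rho^{-1/2}$ agrees on\/ $C$ with an affine function.
Equality does hold if\/ $\rho$ is constant on\/ $C$.
\end{prop}
\begin{proof}
Let $\nu$ be a probability measure without atoms on the unit circle of $\mathbb{C}$.
Its quantile function gives a map $z$ from $\mathbb{R}/\mathbb{Z}$ to the unit circle
that preserves the cyclic order and sends Lebesgue measure to $\nu$.
Let $\hat z_k$ be the Fourier coefficients of $z$, so that $\sum_k |\hat z_k|^2 = 1$.
The area of a triangle $z_1 z_2 z_3$ is
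$\frac{\varepsilon}{2} \Im (\bar z_1 z_2 + \bar z_2 z_3 + \bar z_3 z_1)$,
where $\varepsilon = \pm 1$ is its orientation.
Given $z_1 = z(t)$ and $z_2 = z(t+s)$ with $0<s<1$, the mean of $\varepsilon$ is $1-2s$. Therefore
\begin{align*}
\E_\nu \Delta
&= \frac32 \int_0^1 (1-2s) \, \Im \int_0^1 \overline{z(t)} \, z(t+s) \, \dd t \, \dd s \\
&= \frac32 \sum_k |\hat z_k|^2 \int_0^1 (1-2s) \sin (2\pi k s) \, \dd s
= \frac{3}{2\pi} \sum_{k \neq 0} \frac{|\hat z_k|^2}{k} \leq \frac{3}{2\pi} .
\end{align*}
Equality holds exactly when $z(t) = \hat z_1 e^{2\pi i t}$, that is, when $\nu$ is uniform.

Now suppose that $\rho$ does not vanish identically on $C$, since otherwise $A = p = 0$.
Consider the null vectors $\xi(\varphi) := (1, \cos \varphi, \sin \varphi)$ of the Minkowski space $\mathbb{R}^{1,2}$.
We have $\Delta = \frac12 |\det (\xi(\varphi_a), \xi(\varphi_b), \xi(\varphi_c))|$.
The vector $\int \xi \rho \, \dd \varphi$ is future timelike, and its Lorentz norm is $p$. So $p>0$.
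Choose $L \in SO^+(1,2)$ sending this vector to $(p,0,0)$, and write
\[
L \, \xi (\varphi) = j(\varphi) \, \xi (\chi(\varphi)) .
\]
Here $j$ is a positive affine function of $(\cos \varphi, \sin \varphi)$,
and $\chi$ is a diffeomorphism of the circle.
Differentiating and taking Lorentz norms, we get $|\chi'| = 1/j$.

Let $\nu$ be the image under $\chi$ of the probability measure $p^{-1} j \rho \, \dd \varphi$.
Since $\det L = 1$, we have $A = p^3 \, \E_\nu \Delta$, which proves the inequality.
Equality holds exactly when $\nu$ is uniform, that is, when $\rho$ is a constant multiple of $j^{-2}$.
If $\rho$ is constant on $C$, we can take $L$ to be the identity, and equality holds.
\end{proof}

Next we compute the limit. Put
\[
W_4(y) := 1, \qquad W_n(y) := y^{n-4} + (1-y)^{n-4} \quad (n \geq 5) .
\]

\begin{prop} \label{prop_lim}
The limit\/ $s_n(\mu)$ exists, and
\[
s_n(\mu) = 3 \binom{n}{4} \int W_n(f) \, r^4 p^4 \, \dd \lambda .
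\]
\end{prop}
\begin{proof}
Given the first four vertices $a,b,c,d$, let $\omega(a,b,c,d)$ be the conditional probability
that three of them span a face of $P_n$.
In the Klein model, the faces of $P_n$ are those of the Euclidean convex hull.

Let $a,b,c,d_0$ be distinct points of $C$, and let $d \notin C$ tend to $d_0$.
We claim that $\omega$ tends to $W_n(f(C))$.
This is clear for $n=4$.
For $n \geq 5$, almost surely none of the other $n-4$ points is on $C$.
The four face planes of the tetrahedron $abcd$ converge to the plane of $C$.
If the other points occur on both sides of $C$, then eventually none of these planes supports $P_n$.
Suppose that they are all on one side.
Each outward unit normal of $abcd$ is close to $u$ or to $-u$,
and both cases occur because a positive combination of the normals vanishes.
So some face of $abcd$ has its outward normal pointing away from the other points,
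and it is eventually a face of $P_n$. This proves the claim.

Now parametrize $a,b,c$ by \eqref{eq_three}.
Parametrize $d$ by its height $h+\eta$ and its angle $\varphi_d$ around $u$,
so that $\dd \sigma (d) = \dd \eta \, \dd \varphi_d$.
Substitute
\[
\eta = \frac{\tau}{8 T r^2 \Delta} .
\]
By \eqref{eq_q}, the condition $Q>T$ becomes $|\tau| < \Sigma$,
and the factor $r^2 \Delta$ in \eqref{eq_three} cancels. We obtain
\begin{multline*}
T \, \E S_n(T) = \frac18 \binom{n}{4} \int
\mathbf{1}_{\{ |\tau| < \Sigma, \ |h+\eta| < 1 \}} \; \omega \; \rho(a) \rho(b) \rho(c) \rho(d) \\
\times \dd \tau \, \dd \varphi_a \, \dd \varphi_b \, \dd \varphi_c \, \dd \varphi_d \, \dd \lambda .
\end{multline*}
The integrand is bounded uniformly in $T$ and vanishes for $|\tau| \geq 48$.
As $T \to \infty$, the point $d$ tends to the point of $C$ with angle $\varphi_d$.
By dominated convergence,
\[
s_n(\mu) = \frac14 \binom{n}{4} \int W_n(f) \int_{C^4} \Sigma \, \rho(a) \rho(b) \rho(c) \rho(d) \,
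\dd \varphi_a \, \dd \varphi_b \, \dd \varphi_c \, \dd \varphi_d \, \dd \lambda .
\]
On $C$ we have $|a-b|^2 = 2r^2 (1 - \cos (\varphi_a - \varphi_b))$.
So each of the three terms of $\Sigma$ contributes $(2 r^2 p^2)^2$ to the inner integral,
and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_flat}]
Put $g := 2f(1-f)$ and $I_n := \int_0^1 W_n(y) \, y^2 (1-y)^2 \, \dd y$.
By Proposition~\ref{prop_id},
\[
\int W_n(f) \, g^2 p^2 \, \dd \lambda = 8\pi I_n , \qquad
\int W_n(f) \, g \, r^2 A \, \dd \lambda = 12 I_n .
\]
Expanding the square, we therefore have
\begin{multline} \label{eq_deficit}
\int W_n(f) \, r^4 p^4 \, \dd \lambda - 8\pi I_n
= \int W_n(f) \, p^2 \, (r^2 p - g)^2 \, \dd \lambda \\
+ 2 \int W_n(f) \, g \, r^2 \Bigl( p^3 - \frac{2\pi}{3} A \Bigr) \dd \lambda .
\end{multline}
Both integrands on the right are nonnegative, the second by Proposition~\ref{prop_tri}.
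So Proposition~\ref{prop_lim} gives $s_n(\mu) \geq 24 \pi \binom{n}{4} I_n$.
This is the stated bound, because
\[
I_4 = \frac{1}{30}, \qquad I_n = \frac{4}{(n-1) n (n+1)} \quad (n \geq 5) .
\]

For the uniform law we have $p = 1/2$ and $f = (1-h)/2$, so $r^2 p = g$.
Equality also holds in Proposition~\ref{prop_tri}, and hence \eqref{eq_deficit} vanishes.
Since $S_n(T)$ is invariant under isometries of $\mathbb{H}^3$, equality holds for every visual measure.

Conversely, suppose that equality holds.
The second integrand on the right of \eqref{eq_deficit} is continuous, so it vanishes for every $C$.
If $\rho$ does not vanish identically on $C$, then both caps have positive mass,
and so $W_n(f) \, g \, r^2 > 0$.
By Proposition~\ref{prop_tri}, $\rho$ is then positive on $C$, and $\rho^{-1/2}$ is affine on $C$.
Any two points lie on a circle, so $\rho$ is positive everywhere and $\rho^{-1/2}$ is affine on every circle.
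Choose an affine function $\ell$ on $\mathbb{R}^3$ that agrees with $\rho^{-1/2}$
on the equator and at the north pole.
On each great circle through the poles, $\rho^{-1/2} - \ell$ is affine and has three zeros, so it vanishes.
Thus $\rho = \ell^{-2}$, and $\mu$ is a visual measure.
\end{proof}

For the second theorem we compare two Fourier series.

\begin{prop} \label{prop_fourier}
Define\/ $b_k$ for odd\/ $k \geq 1$ by
\[
b_1 := 2 \log 2 - 1, \qquad b_{k+2} := b_k - \frac{1}{k} - \frac{1}{k+2} .
\]
Then the following equations hold on\/ $[0,\pi]$, with absolute and uniform convergence:
\[
\frac{\pi}{2} - \theta = \frac{4}{\pi} \sum_{k \ \mathrm{odd}} \frac{\cos k\theta}{k^2}, \qquad
\Lambda (\theta) = \frac{4}{\pi} \sum_{k \ \mathrm{odd}} b_k \, \frac{\cos k\theta}{k^2} .
\]
\end{prop}
\begin{proof}
The first series is standard.
Since $\Lambda (\pi - \theta) = - \Lambda (\theta)$, the even cosine coefficients of $\Lambda$ vanish.
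For odd $k$, integration by parts gives
\[
\frac{2}{\pi} \int_0^\pi \Lambda (\theta) \cos k\theta \, \dd \theta = \frac{2 J_k}{\pi k^2}, \qquad
J_k := k \int_0^\pi \log (2 \sin \theta) \sin k\theta \, \dd \theta .
\]
We have $J_1 = 4 \log 2 - 2$. Another integration by parts gives
\begin{align*}
J_{k+2} - J_k &= \int_0^\pi \bigl( \cos (k+2)\theta - \cos k\theta \bigr) \cot \theta \, \dd \theta \\
&= -2 \int_0^\pi \sin (k+1)\theta \, \cos \theta \, \dd \theta = - \frac{2}{k} - \frac{2}{k+2} .
\end{align*}
Hence $J_k = 2 b_k$.
Since $b_k = O(\log k)$, the series converges absolutely and uniformly,
and its sum is the continuous function $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_vol}]
The three points are almost surely distinct.
Let $\Theta \in [0,\pi]$ be the angle of their triangle at $X_0$.
The three angles have the same law and their sum is $\pi$.
So $\E \Theta = \pi/3$, and the expected volume is $3 \, \E \Lambda (\Theta)$ by \eqref{eq_vol}.
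Put
\[
R_k(x) := \int e^{i k \arg (x-y)} \, \dd \mu (y) .
\]
Conditioning on $X_0$, we see that
\[
c_k := \E \cos k\Theta = \int |R_k(x)|^2 \, \dd \mu (x) \geq 0 .
\]
The first series of Proposition~\ref{prop_fourier} gives
\begin{equation} \label{eq_sum}
\sum_{k \ \mathrm{odd}} \frac{c_k}{k^2} = \frac{\pi^2}{24} ,
\end{equation}
and then the second one gives
\[
3 \, \E \Lambda (\Theta)
= \frac{\pi}{2} \, b_1 - \frac{12}{\pi} \sum_{k \ \mathrm{odd}} (b_1 - b_k) \, \frac{c_k}{k^2} .
\]
The sequence $b_k$ is strictly decreasing, so this proves the inequality.
It also shows that equality holds exactly when $R_k = 0$ $\mu$-almost everywhere for all odd $k \geq 3$.

To interpret this condition, we identify $\mathbb{C}$ with $\mathbb{R}^2$ and put, for a unit vector $e$,
\[
m_x(e) := \int \sgn \langle x-y, e \rangle \, \dd \mu (y) .
\]
This is the convolution of the square wave $\sgn \cos$ with the law of $\arg (x-X_1)$.
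The Fourier coefficients of the square wave vanish exactly at the even indices.
So equality holds if and only if there is a measurable map $v$ from $\mathbb{R}^2$ to $\mathbb{R}^2$ such that
\begin{equation} \label{eq_linear}
m_x(e) = \langle v(x), e \rangle \quad \text{for $\mu$-almost every $x$ and almost every $e$.}
\end{equation}
For $\mu_0$, Archimedes' theorem gives $m_x(e) = \langle x,e \rangle$ on the unit disc.
Thus equality holds for $\mu_0$, and hence for its images under similarities.

Conversely, assume \eqref{eq_linear}.
Since $\mu$ has no atoms, only countably many lines have positive measure.
So, for almost every $e$, the distribution function $G_e$ of $\langle X_0, e \rangle$ is continuous, and
\[
\langle v(X_0), e \rangle = m_{X_0}(e) = 2 \, G_e (\langle X_0, e \rangle) - 1
\]
is uniform on $[-1,1]$.
Comparing characteristic functions, we conclude that $v(X_0)$ has law $\mu_0$.
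In particular $v(X_0), v(X_1), v(X_2)$ are almost surely not collinear.

The number $m_x(e)$ is a nondecreasing function of $\langle x,e \rangle$.
Hence, almost surely,
\[
\langle v(X_i) - v(X_j), e \rangle \, \langle X_i - X_j, e \rangle \geq 0
\]
for almost every $e$, and then for every $e$.
This forces $v(X_i) - v(X_j) = t_{ij} (X_i - X_j)$ with $t_{ij} > 0$.
Two nondegenerate triangles with parallel sides are homothetic, so $t_{01} = t_{02} = t_{12}$.
By Fubini's theorem we can fix values $x_0, x_1$ of $X_0, X_1$ so that
\[
v(y) = v(x_0) + t_{01} (y - x_0) \quad \text{for $\mu$-almost every $y$.}
\]
Thus a similarity sends $\mu$ to $\mu_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_vol}]
Condition on one vertex of $P_4$, send it to $\infty$, and apply Theorem~\ref{thm_vol}.
This gives the first inequality.
Almost every point of the convex hull of five points in $3$-space lies in exactly two of the five tetrahedra that they span,
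because its nonnegative barycentric coordinates form a segment with two end points.
Hence $\E \vol (P_5) = \frac52 \, \E \vol (P_4)$, which gives the second inequality.
\end{proof}

\begin{rem}
The ratio of the inradius to the circumradius of a Euclidean triangle is
$\cos \alpha + \cos \beta + \cos \gamma - 1$.
So \eqref{eq_sum} shows that its expectation is at most $\pi^2/8 - 1$
for every law on the plane without atoms,
with the same extremal laws as in Theorem~\ref{thm_vol}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bf}
D.~Bilyk, D.~Ferizovi\'c, A.~Glazyrin, R.~Matzke, J.~Park and O.~Vlasiuk,
{\em Optimal measures for multivariate geometric potentials}, preprint (2023).

\bibitem{cs}
K.~L.~Clarkson and P.~W.~Shor,
{\em Applications of random sampling in computational geometry, II},
Discrete Comput. Geom. {\bf 4} (1989), 387--421.

\bibitem{dgs}
P.~Delsarte, J.~M.~Goethals and J.~J.~Seidel,
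{\em Spherical codes and designs},
Geom. Dedicata {\bf 6} (1977), 363--388.

\bibitem{mm}
T.~Marshall and G.~Martin,
{\em Random complex cross ratios}, arXiv:2611.07670.

\bibitem{mi}
J.~Milnor,
{\em Hyperbolic geometry: the first 150 years},
Bull. Amer. Math. Soc. (N.S.) {\bf 6} (1982), 9--24.

\bibitem{ri}
{\em Random ideal hyperbolic polytopes: Conformal corrections to the mean and universal Gaussian fluctuations},
arXiv:2612.27542.

\bibitem{sw}
R.~Schneider and W.~Weil,
{\em Stochastic and Integral Geometry}, Springer, Berlin, 2008.

\bibitem{ww}
U.~Wagner and E.~Welzl,
{\em A continuous analogue of the upper bound theorem},
Discrete Comput. Geom. {\bf 26} (2001), 205--219.

\end{thebibliography}

\end{document}
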